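\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\diff}{\mathrm{d}}
\numberwithin{equation}{section}

\title{Cosmological higher-curvature gravities\\ beyond linear scalar perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cosmological Gravities are higher-curvature theories with second-order Friedmann equations. Their linearized equations for scalar perturbations are known to contain at most two time derivatives. We determine exactly how far this property can be extended. For every dimension $D\geq4$ and every curvature order, we construct a polynomial Cosmological Gravity whose equations for arbitrary perturbations of any FLRW metric contain at most two time derivatives through order $\lfloor D/2\rfloor-1$ in perturbation theory, and at most two derivatives of any kind through order $\lceil D/2\rceil-2$. We prove that neither order can be increased unless the Friedmann equations are those of Lovelock gravity. For $D\geq5$ the same theories have exactly second-order equations on all spherically symmetric metrics. For $D=4$ they are Generalized Quasitopological Gravities, which we give in closed form. This establishes at all curvature orders the existence of the theories anticipated by Cano, Fransen and Hertog.
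\end{abstract}

\section{Introduction}

Lovelock's theorem \cite{Lovelock} leaves little room for metric theories with second-order field equations: in $D$ dimensions, their Lagrangians stop at order $\lfloor D/2\rfloor$ in the curvature. The effective actions expected from quantum gravity have no such cutoff. A useful compromise is to allow all curvature orders, and to ask for second-order equations only on the backgrounds of interest. For black holes, this idea leads to Quasitopological Gravities and Generalized Quasitopological Gravities (GQTGs) \cite{OR,MR,BCH,BCHM,BHM}.

In cosmology, one imposes the requirement on Friedmann--Lema\^itre--Robertson--Walker (FLRW) metrics. After the first four-dimensional examples \cite{AEJ,CGO,GI}, Moreno and Murcia \cite{MM} studied these \emph{Cosmological Gravities} in general. They showed that each curvature order has a single possible contribution to the Friedmann equations, and they realized it by a GQTG in every $D\geq4$. They also proved that the \emph{linear} equations for \emph{scalar} perturbations of any Cosmological Gravity have at most two time derivatives. Vector and tensor modes were left as an open problem.

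Less is known outside that sector. A second-order linearized equation on FLRW was reported for low-order Quasitopological Gravity in \cite{DSD}. In $D=4$, Cano, Fransen and Hertog \cite{CFH} gave the cubic and quartic Cosmological GQTGs whose linear perturbations are all of second order in time, and they expected such theories to exist at every curvature order. The question was also raised in \cite{BJ}, and the recent work \cite{PM} still records examples only up to quartic order. In the cubic theory, higher time derivatives reappear with any small anisotropy \cite{PDS,BJ}. Pastor-Marcos \cite{PM} has analysed this phenomenon for general four-dimensional Cosmological Gravities on Bianchi I metrics. In higher dimensions, Murcia \cite{Mu} has asked for a preferred Quasitopological Gravity at each curvature order with which to study non-spherical perturbations.

Several questions therefore remain. Can every generalized Friedmann equation be realized by a theory in which all perturbations are of second order in time? Can this persist at nonlinear orders, and if so, up to which one? Is it compatible with the quasitopological conditions? We answer these questions in all dimensions $D\geq4$.

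\subsection{Summary of results}

Let $N_t$ be the last order of perturbation theory through which the field equations contain at most two time derivatives of the perturbation. Let $N_*$ be the analogous order for derivatives of any kind. For theories whose Friedmann equations are not of Lovelock form, we find
\begin{equation}\label{main}
\max N_t=\lfloor D/2\rfloor-1\,,\qquad \max N_*=\lceil D/2\rceil-2\,.
\end{equation}
The first values are as follows.
\begin{center}
\begin{tabular}{c|cccccccc}
$D$&4&5&6&7&8&9&10&11\\\hline
$\max N_t$&1&1&2&2&3&3&4&4\\
$\max N_*$&0&1&1&2&2&3&3&4
\end{tabular}
\end{center}
\begin{enumerate}
\item Section \ref{s2} identifies the terms that do not generate higher derivatives. It also gives a necessary and sufficient condition for all linear perturbations to be of second order in time (Proposition \ref{linear}).
\item Section \ref{s3} proves that the values \eqref{main} cannot be exceeded (Theorem \ref{bound}).
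\item Section \ref{s4} constructs densities that attain both values, at every curvature order and for all $D\geq5$ (Theorem \ref{exist}). One ingredient, needed for even $D$, is built in Appendix \ref{app}.
\item Section \ref{s5} makes these densities quasitopological (Theorem \ref{qt}), and gives explicit GQTGs that attain \eqref{main} in $D=4$ (Theorem \ref{four}).
\item Section \ref{s6} discusses the scope of the results.
\end{enumerate}

\subsubsection*{Note on conventions}

We use the curvature conventions of \cite{MM}, take $D\geq4$, and set
\begin{equation}
m=\lfloor D/2\rfloor\,.
\end{equation}
Lagrangians are polynomials in the Riemann tensor $\sR$, contracted with the metric alone and without covariant derivatives. Infinite towers are understood order by order. For symmetric tensors we write
\begin{equation}
(s\wedge s')_{abcd}=\tfrac12\left(s_{ac}s'_{bd}+s_{bd}s'_{ac}-s_{ad}s'_{bc}-s_{bc}s'_{ad}\right).
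\end{equation}
Then $\sR=W+g\wedge S$, where $W$ is the Weyl tensor and $S$ is twice the Schouten tensor. The traceless Ricci tensor is $Z$, and $Z_j=\operatorname{tr}Z^j$. For a covector $\xi$ we abbreviate $\xi\otimes\xi$ to $\xi\xi$, and we define
\begin{equation}
\sI=g\wedge g\,,\qquad \sU_\xi=g\wedge\xi\xi\,,\qquad
\cD_\rho F=\frac{\diff}{\diff\lambda}F(\sR+\lambda\rho)\Big|_{\lambda=0}\,,\qquad \partial F=\cD_\sI F\,.
\end{equation}
Polynomial identities can be checked after complexification. For that purpose we may take $g_{ab}=\delta_{ab}$ and, by density, a diagonal $S$. A curvature tensor is \emph{diagonal} if it acts diagonally on the two-forms of an orthonormal frame. Its eigenvalues are then the sectional curvatures $K_{ab}$.

\section{Higher-order gravities and their structure near FLRW configurations}\label{s2}

Let $\bar g=-\diff t^2+\gamma$ be an FLRW metric with scale factor $a(t)$ and spatial curvature $k$, and let $u=\diff t$. Its curvature is
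\begin{equation}\label{flrw}
\bar\sR=\psi\,\sI+\omega\,\sU_u\,,\qquad \psi=\frac{k+\dot a^2}{a^2}\,,\qquad \omega=2\Big(\psi-\frac{\ddot a}{a}\Big).
\end{equation}
At a given point, $\psi$ and $\omega$ can take any real values.

We need two results of \cite{MM}. First, $\cL$ is a Cosmological Gravity if and only if $\cL(\bar\sR)$ is at most linear in $\ddot a$, that is, in $\omega$. Second, its Friedmann equation is then fixed by $\cL_0(\psi)=\cL(\psi\sI)$: the energy density is proportional to
\begin{equation}\label{friedmann}
\mathfrak h(\psi)=\cL_0(\psi)-\frac2D\,\psi\,\cL_0'(\psi)\,.
\end{equation}
This equation is of Lovelock form exactly when $\deg\cL_0\leq m$.

The field equations are \cite{Pad}
\begin{equation}\label{eom}
\cE_{ab}=P_{acde}R_b{}^{cde}-\tfrac12\cL\, g_{ab}+2\nabla^c\nabla^dP_{acbd}\,,\qquad P^{abcd}=\frac{\partial\cL}{\partial R_{abcd}}\,.
\end{equation}
Only the last term can contain more than two derivatives of the metric. Set $g=\bar g+\epsilon h$ and expand $\cE_{ab}=\sum_j\epsilon^j\cE^{(j)}_{ab}$.

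\begin{defi}
For a Cosmological Gravity, $N_t$ is the largest $N\in\{0,1,\dots,\infty\}$ such that, for every FLRW metric and arbitrary $h_{ab}$, no factor of $h$ in $\cE^{(1)},\dots,\cE^{(N)}$ carries more than two time derivatives. The number $N_*\leq N_t$ is defined in the same way, counting all derivatives.
\end{defi}

We impose no gauge condition and use no equation of motion. As in \cite{MM,CFH}, the coefficients may contain any derivatives of the background function $a(t)$. Two kinds of terms in $P$ will turn out to be harmless. The first is familiar from Lovelock gravity.

\begin{lemma}\label{lov}
Let $\rho=\sR-\sR_0$. Suppose that $\sR_0$ and the symmetric tensor $C$ are built from fixed tensor fields and the undifferentiated metric. If $P^{ac}{}_{bd}$ is a generalized Kronecker delta contracted with copies of $\rho$ and at most one $C$, times a fixed function, then $\nabla^c\nabla^dP_{acbd}$ contains at most second derivatives of $g$.
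\end{lemma}
\begin{proof}
Whenever one of the two derivatives acts on a factor $\rho$, it is antisymmetrized with an index pair of that factor. By the second Bianchi identity, only $\nabla\sR_0$ survives. Hence $\sR$ is never differentiated, and the remaining tensors are differentiated at most twice.
\end{proof}

For the second kind, split a curvature tensor $\rho$ into $X_{ij}=\rho_{0i0j}$, $B_{ijk}=\rho_{0ijk}$ and $Y_{ijkl}=\rho_{ijkl}$.

\begin{defi}
A polynomial $\Theta(\rho)$ is \emph{admissible} if $\Theta=X_{ij}A^{ij}(Y)+f(B,Y)$ and $\kappa'_{ij}\,\cD_{\gamma\wedge\kappa}A^{ij}$ is symmetric under exchange of the spatial symmetric tensors $\kappa$ and $\kappa'$. The coefficients of $\Theta$ may depend on the background.
\end{defi}

\begin{lemma}\label{adm}
Let $\Theta$ be admissible. Let $\rho[h]$ be the linearized Riemann tensor, up to terms linear in $h$ without derivatives. Then $\bar\nabla^c\bar\nabla^d(\partial\Theta/\partial\rho^{acbd})$, evaluated at $\rho[h]$, contains at most two time derivatives of $h$.
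\end{lemma}
\begin{proof}
Up to a constant factor and terms in which $\rho[h]$ is not differentiated, this expression is the Euler--Lagrange derivative of $\sqrt{|\bar g|}\,\Theta(\rho[h])$. Since $\bar\Gamma^0_{ij}\propto\gamma_{ij}$, we have
\begin{equation}
X_{ij}=-\tfrac12\ddot h_{ij}+X'_{ij}\,,\qquad Y=b(t)\,\gamma\wedge\dot h+Y'\,,
\end{equation}
for some function $b$. Here $X'$ and $B$ contain at most one time derivative of $h$, and $Y'$ contains none.

By admissibility and the Poincar\'e lemma, there is a polynomial $G(\kappa,Y')$, with background-dependent coefficients, such that
\[
\frac{\partial G}{\partial\kappa_{ij}}=\sqrt{|\bar g|}\,A^{ij}(b\,\gamma\wedge\kappa+Y')\,.
\]
Adding $\frac12\partial_t[G(\dot h,Y')]$ to the Lagrangian removes $\ddot h_{ij}$. Every factor of $h$ then carries at most one time derivative, so the Euler--Lagrange equations contain at most two.
\end{proof}

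We also need a necessary condition. Choose $h$ to vanish at a point, together with its first derivatives. At that point $\sR=\bar\sR+\epsilon\rho$, where $\rho$ is an arbitrary curvature tensor. If we change the fourth derivatives of $h$ by $\xi^{\otimes4}\otimes\kappa$, then \eqref{eom} shows that $\kappa'^{ab}\cE_{ab}$ changes by a nonzero constant times $\epsilon\,\cD_{\xi\xi\wedge\kappa}\cD_{\xi\xi\wedge\kappa'}\cL$. Consequently,
\begin{equation}\label{symbol}
\cD_{\xi\xi\wedge\kappa}\cD_{\xi\xi\wedge\kappa'}\cL\,(\bar\sR+\epsilon\rho)=O(\epsilon^N)
\end{equation}
holds for $\xi=u$ if $N_t\geq N$, and for all $\xi$ if $N_*\geq N$.

This already settles the linear problem. Add $x_i$ to the sectional curvatures $K_{0i}$ of $\bar\sR$, with $\sum_ix_i=0$, and define $c(\psi,\omega)$ by
\begin{equation}\label{cdef}
\cL=\cL(\bar\sR)+c(\psi,\omega)\,|x|^2+O(x^3)\,.
\end{equation}
For $D=4$, this is, up to normalization, the number that separates the two branches of homogeneous perturbations in \cite{PM}.

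\begin{proposition}\label{linear}
A Cosmological Gravity has $N_t\geq1$ if and only if $c\equiv0$.
\end{proposition}
\begin{proof}
Necessity follows from \eqref{symbol}. Conversely, the higher derivatives in $\cE^{(1)}$ come from the expression in Lemma \ref{adm}, with $\Theta$ the quadratic Taylor term of $\cL$ at $\bar\sR$. We check that $\Theta$ is admissible, using its invariance under $O(D-1)$.

There are two possible terms quadratic in $X$. The trace term vanishes by the cosmological condition, and the traceless one vanishes because $c=0$. Terms of the form $XB$ are odd under spatial inversion, so they are absent. Finally, $\kappa'_{ij}A^{ij}(\gamma\wedge\kappa)$ is a combination of $\operatorname{tr}(\kappa\kappa')$ and $\operatorname{tr}\kappa\operatorname{tr}\kappa'$, and is therefore symmetric.
\end{proof}

\section{Upper bounds on the perturbative order}\label{s3}

We now show that higher derivatives cannot be postponed beyond the orders \eqref{main}. As in the four-dimensional analysis of \cite{PM}, we picture the eigenvalues $K_{ab}$ of a diagonal tensor as the edges of a complete graph, here with $D$ vertices.

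\begin{theorem}\label{bound}
Let $\cL$ be a Cosmological Gravity whose Friedmann equation is not of Lovelock form. Then $N_t\leq\lfloor D/2\rfloor-1$ and $N_*\leq\lceil D/2\rceil-2$.
\end{theorem}
\begin{proof}
Fix $\psi$, and let $F$ be the Taylor term of degree $m+1$ of $\cL$ at $\psi\sI$. It is a curvature invariant, and $F(\sI)=\cL_0^{(m+1)}(\psi)/(m+1)!$. It suffices to show that $F(\sI)=0$ whenever one of the bounds fails.

We use the following observation. Suppose that a polynomial $G$ satisfies
\begin{equation}\label{null}
\cD_{\xi\xi\wedge\kappa}\cD_{\xi\xi\wedge\kappa'}G=0\qquad\text{for all }\xi,\kappa,\kappa'.
\end{equation}
Then $\partial^2G/\partial K_{ab}\partial K_{ac}=0$ on diagonal tensors, including the case $b=c$. Each monomial of the restriction of $G$ is thus a set of disjoint edges.

Assume first that $N_t\geq m$. The coefficient of $\epsilon^{m-1}$ in \eqref{symbol}, at $\omega=0$, gives \eqref{null} for $G=F$ and $\xi=u$. By Lorentz invariance this holds for every timelike $\xi$, and hence for every $\xi$. There are no $m+1$ disjoint edges on $D$ vertices, so $F(\sI)=0$. This proves the first bound, and also the second one for odd $D$.

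Assume now that $D=2m$ and $N_*\geq m-1$. The coefficient of $\omega\,\epsilon^{m-2}$ in \eqref{symbol} shows that $\cD_{\sU_u}F$ satisfies \eqref{null}. By invariance, so does $G_a=\cD_{\sU_a}F$, where $\sU_a$ corresponds to the $a$-th covector of a complex orthonormal frame.

On diagonal tensors, $G_a$ is therefore a combination of perfect matchings, since it has degree $m$. The permutations fixing $a$ act transitively on these matchings. Hence $G_a=\beta H$, where $H$ is their sum, and permutation symmetry makes $\beta$ independent of $a$. Since derivatives commute,
\begin{equation}
\beta\,\cD_{\sU_1}H=\beta\,\cD_{\sU_0}H\,.
\end{equation}
No edge in $\cD_{\sU_1}H$ touches the vertex $1$. Some edges in $\cD_{\sU_0}H$ do, because $m\geq2$. It follows that $\beta=0$. As $\sum_a\sU_a=\sI$, we obtain $(m+1)F(\sI)=\sum_aG_a(\sI)=0$.
\end{proof}

\section{Optimal Cosmological Gravities}\label{s4}

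\begin{defi}
A Cosmological Gravity is \emph{optimal} if $N_t\geq\lfloor D/2\rfloor-1$ and $N_*\geq\lceil D/2\rceil-2$.
\end{defi}

Optimal theories form a vector space. In this section $D\geq5$, and we look for an optimal density $F_n$ of each degree $n$ with $F_n(\sI)\neq0$. For $n\leq m$ we take the Lovelock densities, normalized by $F_n(\sI)=1/n!$. They obey
\begin{equation}\label{appell}
F_0=1\,,\qquad \partial F_n=F_{n-1}\,.
\end{equation}
We shall continue the sequence beyond $n=m$ while preserving \eqref{appell}. Taylor's formula then gives, for any number $\psi$,
\begin{equation}\label{taylor}
F_n(\sR)=\sum_{j=0}^n\frac{\psi^{n-j}}{(n-j)!}\,F_j(\sR-\psi\sI)\,.
\end{equation}
Near an FLRW metric, $\sR-\psi\sI$ is close to $\omega\sU_u$. The new densities should therefore vanish to high order at such points.

We say that $F$ has \emph{contact order} at least $r$ if $F(\omega\sU_\xi+\rho)=O(\rho^r)$ for all $\omega$ and $\xi$. We call $F$ \emph{conformally affine} if $\cD_{\sU_\xi}^2F=0$ for all $\xi$. In that case
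\begin{equation}\label{affine}
F(\omega\sU_\xi+\rho)=F(\rho)+\omega\,\cD_{\sU_\xi}F(\rho)\,,
\end{equation}
so a conformally affine density of degree $j$ has contact order at least $j-1$. The Lovelock densities are conformally affine. So are the elementary symmetric functions $e_j(S)$ of the eigenvalues of $S$.

\subsection{The first density beyond Lovelock}

We specify $F_{m+1}$ through its derivative with respect to $S$. For a symmetric tensor $\cT^{ab}$, write $\cT[s]=\cT^{ab}s_{ab}$ and $\cT_\xi=\cT[\xi\xi]$.

\begin{proposition}\label{seed}
For $D\geq5$ there is a symmetric tensor $\cT^{ab}$, built from contractions of $m$ curvature tensors, such that:
\begin{enumerate}
\item[(a)] $\cD_{g\wedge s'}\cT[s]$ is symmetric in $s$ and $s'$;
\item[(b)] $\cT[g]=F_m$;
\item[(c)] $\cD_{\sU_\xi}\cT_\xi=0$ for all $\xi$;
\item[(d)] $\cT_u$ is admissible, and its coefficient $A^{ij}(Y)$ vanishes when $Y=\gamma\wedge s$.
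\end{enumerate}
\end{proposition}
\begin{proof}
For $D=2m+1$, take $\cT$ proportional to the Lovelock tensor
\[
\delta^{a\,a_1\dots a_{2m}}_{b\,b_1\dots b_{2m}}R_{a_1a_2}{}^{b_1b_2}\cdots R_{a_{2m-1}a_{2m}}{}^{b_{2m-1}b_{2m}}\,.
\]
Its trace is a nonzero multiple of $F_m$, which gives (b). In (a), the tensors $s$ and $s'$ enter the same Kronecker delta symmetrically. Antisymmetry gives $\cD_{\xi\xi\wedge\kappa}\cT_\xi=0$ for every $\kappa$. This proves (c), and (d) with $A=0$.

For $D=2m$ the Lovelock tensor vanishes identically. A replacement is constructed in Appendix \ref{app}.
\end{proof}

Define
\begin{equation}
F_{m+1}=\int_0^1\diff\lambda\;\cT^{ab}(W+\lambda\, g\wedge S)\,S_{ab}\,.
\end{equation}
By (a), $\cD_{g\wedge s}F_{m+1}=\cT[s]$. Then (b) gives $\partial F_{m+1}=F_m$, and (c) shows that $F_{m+1}$ is conformally affine. For odd $D$ this is the density of Oliva and Ray \cite{OR}, up to a Weyl invariant. Its relation to the Lovelock tensor is discussed in \cite{Mu}.

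\subsection{Densities at all curvature orders}

\begin{lemma}\label{next}
There is a conformally affine density $F_{m+2}$ of degree $m+2$ with $\partial F_{m+2}=F_{m+1}$.
\end{lemma}
\begin{proof}
Regard densities as functions of $(W,S)$. Then $\partial$ differentiates in $S$ along $g$, and $\cD_{\sU_\xi}$ differentiates in $S$ along $\xi\xi$. The part $F$ of $F_{m+1}$ of any given degree $q$ in $S$ is conformally affine. It suffices to find a conformally affine primitive of each such part.

\emph{Case $2q<D$.} Define
\[
\mathsf EF=(\operatorname{tr}S)\,F-(S^2)_{ab}\frac{\partial F}{\partial S_{ab}}\,.
\]
This operator preserves conformal affinity. Indeed, for conformally affine $F$,
\[
\cD_{\sU_\xi}^2\mathsf EF=-2\,\cD_{\sU_\xi}\cD_{g\wedge(\xi\eta+\eta\xi)}F\,,\qquad\eta=S\xi\,,
\]
because the two terms $2\xi^2\cD_{\sU_\xi}F$ cancel. The right-hand side vanishes, as one sees by varying $\xi$ in $\cD_{\sU_\xi}^2F=0$.

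On polynomials of degree $q$ in $S$ we have the $\mathfrak{sl}_2$ relation $[\partial,\mathsf E]=D-2q$. It implies
\[
\partial\,\mathsf E^{i+1}\partial^iF=\mathsf E^{i+1}\partial^{i+1}F+(i+1)(D-2q+i)\,\mathsf E^i\partial^iF\,.
\]
By telescoping, a primitive of $F$ is
\begin{equation}
\sum_{i=0}^q\frac{(-1)^i\,\mathsf E^{i+1}\partial^iF}{(i+1)!\,(D-2q)(D-2q+1)\cdots(D-2q+i)}\,.
\end{equation}

\emph{Case $q=m+1$.} Here $F$ is a symmetric polynomial in the eigenvalues $s_a$ of $S$, affine in each of them. It is thus a multiple of $e_{m+1}(S)$, and $\partial e_{m+2}=(D-m-1)e_{m+1}$.

\emph{Case $q=m$ and $D=2m$.} Now $F$ is linear in $W$. For diagonal $S$, invariance under reflections gives $F=\sum_{a<b}W_{abab}f_{ab}(s)$. Projecting $f_{ab}$ onto the arrays with vanishing row sums makes it unique. It is then covariant under permutations and affine in each eigenvalue. Hence it is a combination of
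\[
e_m(s)\,,\qquad e_m(s\setminus a)+e_m(s\setminus b)\,,\qquad e_m(s\setminus\{a,b\})\,,
\]
where the indicated eigenvalues are omitted. The first two drop out of $F$, since $W$ is traceless.

The polynomial $\sum_{a<b}W_{abab}\,e_{m+1}(s\setminus\{a,b\})$ is, up to a factor, a Kronecker delta contracted with $W$ and $m+1$ copies of $S$. It is therefore a conformally affine density. Moreover $\partial e_{m+1}(s\setminus\{a,b\})=(m-2)\,e_m(s\setminus\{a,b\})$, and $m\geq3$. This provides the last primitive.
\end{proof}

The remaining densities follow from two recursions, modelled on the classical semi-invariants of binary forms \cite{Ell}. Recursions adapted to spherical symmetry were introduced in \cite{BCH}. Set $\sigma_j=(D-j)!\,e_j(S)/D!$, so that $\partial\sigma_j=\sigma_{j-1}$ for $j\leq D$. Since $m+3\leq D$, we may define $F_{m+3},F_{m+4},\dots$ by
\begin{align}
\sum_{i=0}^{m+3}(-1)^i\sigma_iF_{m+3-i}&=0\,,\label{rec1}\\
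\sum_{p+q+r=j}(-2)^rF_pF_qF_r&=0\,,\qquad j\geq m+4\,.\label{rec2}
\end{align}
The coefficient of $F_j$ in \eqref{rec2} is $2+(-2)^j\neq0$, so every $F_j$ is a polynomial density of degree $j$.

\begin{lemma}\label{tower}
Equation \eqref{appell} holds for all $n$, and $F_j$ has contact order at least $m+1$ for all $j\geq m+2$.
\end{lemma}
\begin{proof}
Assume \eqref{appell} below $j$. Put $G(z)=\sum_{i\leq j}F_iz^i$ and $\delta=\partial F_j-F_{j-1}$, so that
\[
\partial G=zG+\delta z^j+O(z^{j+1})\,.
\]
Equation \eqref{rec2} says that the coefficient of $z^j$ in $G(z)^2G(-2z)$ vanishes. Apply $\partial$ to this coefficient. The terms coming from $zG$ cancel, because $z+z-2z=0$, and we are left with $(2+(-2)^j)\,\delta=0$. The same argument, applied to $G(z)\sum_i\sigma_i(-z)^i$, deals with \eqref{rec1}.

The claim on contact orders holds for $F_{m+2}$ by \eqref{affine}. Equation \eqref{rec1} expresses $F_{m+3}$ through products of two conformally affine factors, whose contact order is at least $(m+3)-2$.

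In \eqref{rec2}, consider a product not containing $F_j$. If one of its factors has degree at least $m+2$, the induction hypothesis applies. Otherwise all three factors are conformally affine, and the contact order is at least $j-3\geq m+1$.
\end{proof}

\begin{theorem}\label{exist}
For all $D\geq5$ and $n\geq0$, the density $F_n$ is an optimal Cosmological Gravity, and $F_n(\sI)=1/n!$.
\end{theorem}
\begin{proof}
For $j\geq2$ we have $F_j(\omega\sU_u)=0$. By \eqref{taylor}, $F_n(\bar\sR)$ is then affine in $\omega$, and it equals $\psi^n/n!$ at $\omega=0$. Thus $F_n$ is a Cosmological Gravity with the stated normalization.

For the perturbed metric, put
\begin{equation}
\rho=\sR-\psi(t)\,\sI-\omega(t)\,\sU_u=O(\epsilon)\,.
\end{equation}
Here $\sI$ and $\sU_u$ are formed with the full metric $g$, while $\psi$, $\omega$ and $u=\diff t$ keep their background values. Let $P_j=\partial F_j/\partial\sR$. We differentiate \eqref{taylor} with respect to $\sR$ at fixed $\psi$, and then set $\psi=\psi(t)$.

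The terms with $j\geq m+2$ are $O(\epsilon^m)$ by Lemma \ref{tower}. For $j=m+1$ we use \eqref{affine}, together with $P_{m+1}(\rho)=O(\epsilon^m)$. For $n>m$ the result is
\begin{equation}\label{key}
P_n=\sum_{j=1}^m\frac{\psi^{n-j}}{(n-j)!}\,P_j(\sR-\psi\sI)+\frac{\psi^{n-m-1}\,\omega}{(n-m-1)!}\,\frac{\partial\cT_u}{\partial\sR}(\rho)+O(\epsilon^m)\,.
\end{equation}
The remainder does not contribute to $\cE^{(1)},\dots,\cE^{(m-1)}$. The sum produces only second derivatives, by Lemma \ref{lov}.

For odd $D$, Lemma \ref{lov} also covers the second term, with $C=uu$. Hence $N_*\geq m-1$.

For even $D$, the second term is $O(\epsilon^{m-1})$, so $N_*\geq m-2$. Its contribution to $\nabla^c\nabla^dP_{acbd}$ at order $\epsilon^{m-1}$ is of the form treated in Lemma \ref{adm}, by Proposition \ref{seed}(d). Hence $N_t\geq m-1$.
\end{proof}

\section{Optimal Cosmological Generalized Quasitopological Gravities}\label{s5}

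We now show that optimality is compatible with the conditions that make black-hole solutions tractable.

\subsection{Optimal Quasitopological Gravities in $D\geq5$}

Consider a general spherically symmetric metric, $\diff s^2=\diff s_2^2+\varphi^2\diff\Omega^2_{D-2}$, and label the directions of the two-dimensional factor by $0,1$. Its curvature is described by four eigenvalues:
\[
K_{01}=K\,,\qquad K_{0i}=b_0\,,\qquad K_{1i}=b_1\,,\qquad K_{ij}=\psi=\frac{1-(\nabla\varphi)^2}{\varphi^2}\,.
\]
Here $K$ is the Gaussian curvature of $\diff s_2^2$, and $b_0,b_1$ are the eigenvalues of $-\nabla_\mu\nabla^\nu\varphi/\varphi$. On FLRW metrics, $\psi$ agrees with \eqref{flrw}.

Every nonzero edge of $\sR-\psi\sI$ touches the vertex $0$ or the vertex $1$. There are no three disjoint such edges, so $F_j(\sR-\psi\sI)=0$ for $3\leq j\leq m$. The terms with $j\leq2$ in \eqref{taylor} add up to
\begin{equation}\label{Lambda}
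\Lambda_n=\frac{\psi^n}{n!}+\frac{2\psi^{n-1}\left[K-\psi+(D-2)(b_0+b_1-2\psi)\right]}{D(D-1)\,(n-1)!}+\frac{4\psi^{n-2}(b_0-\psi)(b_1-\psi)}{D(D-1)\,(n-2)!}\,.
\end{equation}

Any density that reduces to $\Lambda_n$ has second-order equations in spherical symmetry; compare \cite{BCHM,BHM}. To see this, note that the Euler--Lagrange expressions of $D(D-1)\varphi^{D-2}\Lambda_n$, divided by $\varphi^{D-2}$, are polynomials in $D$. For every integer $D>2n$ they are the Lovelock equations, so they keep the same form for all $D$. By symmetric criticality \cite{Pal}, they are the full field equations on these metrics.

We therefore want to add to $F_n$ a density that reduces to $\Lambda_n-F_n$ without affecting \eqref{key}. For spherical curvature tensors, $S=\operatorname{diag}(s_0,s_1,s,\dots,s)$ and $W=wW_0$, where $W_0$ has eigenvalues
\begin{equation}\label{W0}
K_{01}=1\,,\qquad K_{0i}=K_{1i}=-\frac1{D-2}\,,\qquad K_{ij}=\frac2{(D-2)(D-3)}\,.
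\end{equation}
Being symmetric under $0\leftrightarrow1$, the difference $\Lambda_n-F_n$ is a polynomial in $w$, $s$ and
\[
z=s_0+s_1-2s\,,\qquad\Delta=(s_0-s)(s_1-s)\,.
\]

\begin{lemma}\label{ideal}
Every monomial of $\Lambda_n-F_n$ has degree at least $m+1$ in the pair $(w,\Delta)$.
\end{lemma}
\begin{proof}
Near an FLRW curvature tensor with $\omega\neq0$, the variables $(w,s,z,\Delta)$ are local coordinates, and the FLRW locus is $w=\Delta=0$. It suffices to show that $\Lambda_n-F_n$ vanishes there to order $m+1$.

Write a nearby spherical tensor as $\psi\sI+\omega\sU_u+\rho$, where $\rho$ is small and has $K_{ij}=0$. By \eqref{taylor}, \eqref{affine} and Lemma \ref{tower}, the only possible contribution of lower order is a multiple of $\cT_u(\rho)$.

The tensor $\rho$ has $B=0$ and $Y=\beta\,\gamma\wedge e^1e^1$ for some $\beta$, where $e^1$ is the radial unit covector. By Proposition \ref{seed}(d), $\cT_u(\rho)$ does not depend on $X$, so it equals $\cT_u(\beta\sU_{e^1})$. This vanishes, because $\cT_u=\cD_{\sU_u}F_{m+1}$ is affine along $\sU_{e^1}$ and homogeneous of degree $m\geq2$.
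\end{proof}

Let $\widetilde W$ be the Weyl part of $S\wedge S$. It vanishes on FLRW metrics, since $uu\wedge uu=0$. On spherical tensors it equals $\frac{D-3}{D-1}\Delta\,W_0$. Regarding curvature tensors as operators on two-forms, consider the invariants
\begin{equation}\label{lifts}
\operatorname{tr}\big(W^p\widetilde W^q\big)\,,\qquad\operatorname{tr}\big(W^p\widetilde W^q\,(g\wedge Z)\big)\,,\qquad p+q\geq m+1\,.
\end{equation}

\begin{lemma}\label{lift}
There is a combination $C_n$ of the invariants \eqref{lifts}, of degree $n$ and with coefficients polynomial in $R$ and $Z_2$, that reduces to $\Lambda_n-F_n$ in spherical symmetry.
\end{lemma}
\begin{proof}
Let $r_a=\sum_{b\neq a}K_{ab}^{\,p+q}$, with the eigenvalues \eqref{W0}. Since $D\geq5$ and $p+q\geq3$,
\[
\operatorname{tr}W_0^{p+q}\geq\tfrac79\,,\qquad r_0=r_1\geq\tfrac89\,,\qquad r_i\leq\tfrac4{27}\,.
\]
Moreover,
\[
\operatorname{tr}\big(W_0^{p+q}(g\wedge Z)\big)=\tfrac12(r_0-r_i)\big(Z^0_0+Z^1_1\big)\,,
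\]
and $Z^0_0+Z^1_1$ is a nonzero multiple of $z$. The invariants \eqref{lifts} therefore reduce to nonzero multiples of $w^p\Delta^q$ and $w^p\Delta^qz$.

Next, $R$ and $Z_2$ reduce to nonzero multiples of $Ds+z$ and $\frac{D-1}Dz^2-2\Delta$. We use them to eliminate $s$, and then $z^2$, from $\Lambda_n-F_n$. Neither step lowers the degree in $(w,\Delta)$, so the claim follows from Lemma \ref{ideal}.
\end{proof}

On a perturbed FLRW metric, both $W$ and $\widetilde W$ are $O(\epsilon)$. Hence $\partial C_n/\partial\sR=O(\epsilon^m)$, and adding $C_n$ leaves \eqref{key} unchanged. We have proved the following result.

\begin{theorem}\label{qt}
For all $D\geq5$ and $n\geq0$, the polynomial density $\mathcal P_n=F_n+C_n$ is an optimal Cosmological Gravity with $\mathcal P_n(\sI)=1/n!$. Its equations are of second order on every spherically symmetric metric.
\end{theorem}

Linear combinations of the $\mathcal P_n$ thus reproduce the Friedmann equations of every Cosmological Gravity. Their static black holes obey the usual algebraic equation $\mathfrak h(\psi)\propto r^{1-D}$, with $\psi=(1-f)/r^2$ and the same function \eqref{friedmann}.

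\subsection{Four-dimensional optimal GQTGs}

In $D=4$, optimality means $N_t\geq1$, so Proposition \ref{linear} applies directly. We start from the densities $\cQ_{(n)}$ that are proved to be Cosmological GQTGs in Theorem 3 of \cite{MM}. With $W_2=W_{abcd}W^{abcd}$, they read
\begin{align}
\cQ_{(n)}={}&R^n+\binom n2R^{n-2}(6W_2-12Z_2)+\binom n3R^{n-3}\big(108\,W_{abcd}Z^{ac}Z^{bd}+144Z_3\big)\notag\\
&-216\binom n4R^{n-4}W_2Z_2+\sum_{l=4}^n(l-1)\binom nlR^{n-l}V_l+O(W^3)\,,\label{Qn}
\end{align}
where
\[
V_l=\begin{cases}108\,(12Z_2)^{(l-4)/2}\,(Z_2^2-4Z_4)\,,&l\text{ even},\\ 72\,(12Z_2)^{(l-3)/2}\,Z_3\,,&l\text{ odd}.\end{cases}
\]

We evaluate these densities on the deformation used in \eqref{cdef}, and write $y=3\omega$. The scalar $R$ is unchanged. The eigenvalues of $Z$ are $-y/4$ and $y/12+x_i$. The Weyl tensor has $K_{0i}=K_{jk}=x_i/2$ for $\{i,j,k\}=\{1,2,3\}$. Up to $O(x^3)$, this gives
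\begin{gather}
W_2=2|x|^2\,,\qquad 12Z_2=y^2+12|x|^2\,,\qquad W_{abcd}Z^{ac}Z^{bd}=-\tfrac13y|x|^2\,,\notag\\
Z_3=-\tfrac1{72}y^3+\tfrac14y|x|^2\,,\qquad Z_2^2-4Z_4=-\tfrac1{108}y^4\,.
\end{gather}
Hence $V_l=-y^l-6\nu_l\,y^{l-2}|x|^2$, where $\nu_l=l-4$ for even $l$ and $\nu_l=l-6$ for odd $l$. The terms in $|x|^2$ cancel within each parenthesis of the first line of \eqref{Qn}. We obtain
\begin{equation}\label{cn}
c_n=-36\binom n4R^{n-4}y^2-6\sum_{l=5}^n(l-1)\,\nu_l\binom nlR^{n-l}y^{l-2}\,.
\end{equation}
Thus $\cQ_{(n)}$ has $N_t=0$ for every $n\geq4$.

As a check, take $k=0$ and $H=\dot a/a$. Then $c_4=-1296\dot H^2$ and $c_5=-2592\dot H^2(30H^2+17\dot H)$. Up to one common factor, these are the coefficients of $|\mathbf k|^4\Phi_{\mathbf k}$ in the quartic and quintic $\eta\eta$ equations of \cite{MM}.

To cancel $c_n$, we use $W_2Z_3$ together with the following quartic invariant, which appears in \cite{MM}:
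\begin{equation}
J=\tfrac14W_2Z_2-3Z^{ab}Z^{cd}W_{ac}{}^{ef}W_{efbd}\,.
\end{equation}
Both vanish on FLRW metrics. On the deformation above,
\[
J=\tfrac1{12}y^2|x|^2+O(x^3)\,,\qquad W_2Z_3=-\tfrac1{36}y^3|x|^2+O(x^3)\,.
\]

They also vanish on spherical tensors with $b_0=b_1$. There $Z=\operatorname{diag}(\zeta,\zeta,-\zeta,-\zeta)$, so $Z_3=0$ and $J=12w^2\zeta^2-12w^2\zeta^2=0$. By the symmetry $b_0\leftrightarrow b_1$, their spherical restrictions are divisible by $(b_0-b_1)^2$. For a static metric with $g_{tt}g_{rr}=-\mathcal N(r)^2$, one has $b_0-b_1\propto\mathcal N'$. These invariants therefore do not change the field equations on single-function metrics, even after multiplication by other invariants.

The densities
\[
J_l=\begin{cases}12\,(12Z_2)^{(l-4)/2}\,J\,,&l\text{ even},\\-36\,(12Z_2)^{(l-5)/2}\,W_2Z_3\,,&l\text{ odd},\end{cases}
\]
contribute exactly $y^{l-2}$ to $c$. Comparing with \eqref{cn} and using Proposition \ref{linear}, we arrive at the next theorem.

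\begin{theorem}\label{four}
In $D=4$ and for every $n$, the density
\begin{equation}
\widehat\cQ_{(n)}=\cQ_{(n)}+36\binom n4R^{n-4}J_4+6\sum_{l=5}^n(l-1)\,\nu_l\binom nlR^{n-l}J_l
\end{equation}
is an optimal Cosmological GQTG, with the same Friedmann and single-function black-hole equations as $\cQ_{(n)}$. Its linearized equations for scalar, vector and tensor perturbations of any FLRW metric contain at most two time derivatives.
\end{theorem}

The first cases are
\begin{equation}
\widehat\cQ_{(3)}=\cQ_{(3)}\,,\qquad\widehat\cQ_{(4)}=\cQ_{(4)}+432J\,,\qquad\widehat\cQ_{(5)}=\cQ_{(5)}+2160RJ+864W_2Z_3\,.
\end{equation}
According to \cite{MM}, $\cQ_{(4)}+432J$ is precisely a combination of the quartic densities of \cite{CFH}, which provides a second check. The densities with $n\geq5$ are those whose existence was anticipated in \cite{CFH}.

\section{Conclusions}\label{s6}

We have found the exact order through which cosmological perturbation theory can be kept free of higher derivatives in a polynomial theory with non-Lovelock Friedmann equations. The answer \eqref{main} depends only on the dimension. It can be attained for any generalized Friedmann equation, by a theory that is also quasitopological for $D\geq5$, or a GQTG for $D=4$. In $D=10$, for instance, the equations can be of second order in time through fourth order in arbitrary perturbations. In $D=4$ all linear modes can be of second order in time, but fourth time derivatives must appear by the next order.

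These results concern the differential order of the equations. They do not imply stability. Nor do they remove the strong-coupling problem of \cite{PDS,BJ,PM}: Theorem \ref{bound} gives the order by which the higher derivatives must return. The densities $\mathcal P_n$ postpone that return as far as possible, which makes them natural candidates for the preferred theories sought in \cite{Mu}.

Two questions remain open. One is whether covariant derivatives of the curvature can improve on \eqref{main}. The other is whether infinite towers of optimal densities converge in a neighbourhood of the backgrounds relevant to geometric inflation.

\appendix
\section{The tensor $\cT^{ab}$ in even dimensions}\label{app}

We prove Proposition \ref{seed} for $D=2m$ with $m\geq3$. Anticommuting variables will reduce it to a problem about a single $6\times6$ matrix, which we solve first.

\subsection{An auxiliary polynomial}

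Let $x\in\mathbb C^6$, and let $M$ be a traceless symmetric $6\times6$ matrix. Put
\[
q=x\cdot x\,,\qquad\mu=x\cdot Mx\,,\qquad x\odot y=\tfrac12(xy^T+yx^T)-\tfrac16(x\cdot y)\,\mathbb I\,.
\]
Let $\sd_{IJ}$ be the derivative in $M$ along $e_I\odot e_J$, where $e_I$ is an orthonormal basis, and set $\sd_I=x^J\sd_{IJ}$.

Let $H_j(x,M)$ be the harmonic polynomial in $x$ that is congruent to $\mu^j$ modulo $q$. A harmonic polynomial is determined by its values on the null cone. There are therefore finitely many null vectors $\zeta_i$, and polynomials $p_i$, such that
\begin{equation}\label{nullrep}
H_j(x,M)=\sum_i(\zeta_i\cdot M\zeta_i)^j\,p_i(x)\,.
\end{equation}
Furthermore, $H_j(x,y\odot y)$ is the harmonic part of $(x\cdot y)^{2j}$. This is a zonal harmonic, which does not vanish at its pole, so
\begin{equation}\label{zonal}
H_j(x,x\odot x)=\lambda_j\,q^{2j}\,,\qquad\lambda_j\neq0\,.
\end{equation}

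\begin{lemma}\label{tau}
There is a polynomial vector $\tau_I(x,M)$, homogeneous of degree $m$ in $M$, with the following properties, where $\sA_K=\sd_{KI}\tau_I$:
\begin{enumerate}
\item[(i)] $\sd_I\tau_J$ and $\sd_I\sA_J$ are symmetric;
\item[(ii)] $x\cdot\tau$ is a nonzero multiple of $H_m$;
\item[(iii)] $x\cdot\sA=0$, and $\sA(x,x\odot y)=0$ for all $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
We construct two vectors with simple poles at $q=0$, and then cancel the poles against each other.

\emph{First vector.} Let $\tau^{(0)}_I=q^{-2}\,\sd_IH_{m+1}$. Clearly $\sd_I\tau^{(0)}_J$ is symmetric. Since $\sd_{IJ}(\zeta\cdot M\zeta)=\zeta_I\zeta_J$ for null $\zeta$, Equation \eqref{nullrep} gives $\sA^{(0)}=0$.

For null $\zeta$ we also have $(\zeta\cdot M\zeta)^m=H_m(\zeta,M)$. By \eqref{nullrep}, $\sd_IH_{m+1}$ is then a linear function of the harmonic polynomial $H_m(\cdot,M)$. As $M$ varies, these polynomials span the irreducible space $\mathcal H_{2m}$ of harmonics of degree $2m$, so this linear function is $SO(6)$-equivariant.

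The only spaces of harmonics contained in $\mathbb C^6\otimes\mathcal H_{2m}$ are $\mathcal H_{2m\pm1}$, each occurring once. Counting degrees in $x$, we conclude that
\begin{equation}
\tau^{(0)}=\alpha\,\frac{H_m}{q}\,x+\beta\,\nabla_xH_m
\end{equation}
for some constants $\alpha$ and $\beta$. In particular, $\tau^{(0)}-\alpha\mu^mx/q$ is a polynomial, and $x\cdot\tau^{(0)}=(\alpha+2m\beta)H_m$. This last constant is nonzero. Indeed, at $M=x\odot x$ we have $x^I\sd_IH_{m+1}=(m+1)H_{m+1}$, which does not vanish by \eqref{zonal}.

\emph{Second vector.} Let $\Pi=\mathbb I-xx^T/q$, and put $\nu=\operatorname{tr}(\Pi M)=-\mu/q$. Define
\begin{equation}
v=\Pi Mx\,,\qquad N=\Pi M\Pi-\tfrac\nu5\,\Pi\,,\qquad C=N^{m-1}-\tfrac15\operatorname{tr}(N^{m-1})\,\Pi\,,\qquad\tau^{(1)}=q^{m-1}Cv\,.
\end{equation}
Then $x\cdot\tau^{(1)}=0$. Since $\sd_IN=0$ and $\sd_Iv=\frac q2\Pi e_I$, we find
\[
\sd_I\tau^{(1)}_J=\tfrac12q^mC_{IJ}\,.
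\]
This matrix is symmetric and traceless, so $x\cdot\sA^{(1)}=\sd_I\tau^{(1)}_I=0$.

Next, $\sd_J\sA^{(1)}_K=\frac12q^m\,\sd_{KI}C_{IJ}$. The derivative $\sd_{KI}N$ is built from $\Pi$ alone. Hence $\sd_{KI}C_{IJ}$ is a combination of $\Pi$ and powers of $N$, with scalar coefficients, and it is symmetric.

At $M=x\odot y$ we have $N=0$. Since $\tau^{(1)}$ has degree $m-1\geq2$ in $N$, it follows that $\sA^{(1)}=0$ there.

It remains to find the pole of $\tau^{(1)}$. Each factor $\Pi$ contributes at most one inverse power of $q$. The most singular term of $(\Pi M)^jx$ is thus $\nu^jx$, and that of $\operatorname{tr}[(\Pi M)^j]$ is $\nu^j$, for $j\geq1$. The most singular terms of $N^{m-1}v$ and $\operatorname{tr}(N^{m-1})$ are then, respectively,
\[
\Big(\frac{4\nu}5\Big)^{m-1}\nu\,x\,,\qquad\Big(\frac{4\nu}5\Big)^{m-1}+4\Big(-\frac\nu5\Big)^{m-1}.
\]
Therefore
\begin{equation}
\tau^{(1)}=\alpha'\,\frac{\mu^m}{q}\,x+\text{polynomial}\,,\qquad\alpha'=\frac{4\,\big(4^{m-1}+(-1)^m\big)}{(-5)^m}\neq0\,.
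\end{equation}

The vector $\tau=\tau^{(0)}-(\alpha/\alpha')\,\tau^{(1)}$ is polynomial. It satisfies (i)--(iii) for $q\neq0$, and hence identically.
\end{proof}

\subsection{Proof of Proposition \ref{seed}}

Introduce Grassmann variables $\theta^a_A$, where $a$ is a spacetime index and $A=1,\dots,4$. Identify $\mathbb C^6$ with $\Lambda^2\mathbb C^4$, with the scalar product defined by $\varepsilon^{ABCD}$. To a symmetric tensor and a curvature tensor we associate the commuting quantities
\begin{equation}
\hat s_{AB}=s_{ab}\,\theta^a_A\theta^b_B\,,\qquad\hat\sR_{AB,CD}=\tfrac13(R_{acbd}+R_{adbc})\,\theta^a_A\theta^b_B\theta^c_C\theta^d_D\,.
\end{equation}
Then $\hat s$ is a six-vector and $\hat\sR$ is a symmetric $6\times6$ matrix. It is traceless, because contraction with $\varepsilon^{ABCD}$ symmetrizes the four spacetime indices.

For $\sR=s\wedge s'$, the coefficient $\frac13(R_{acbd}+R_{adbc})$ differs from $\frac12(s_{ab}s'_{cd}+s'_{ab}s_{cd})$ by a totally symmetric tensor, which contributes a pure trace. Hence
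\begin{equation}\label{dict}
\widehat{s\wedge s'}=\hat s\odot\hat s'\,.
\end{equation}
For $s=\xi\xi$ we have $\hat s_{AB}=\chi_A\chi_B$, with $\chi_A=\xi_a\theta^a_A$. It follows that
\begin{equation}\label{square}
\widehat{\xi\xi}^{\,I}\,\widehat{\xi\xi}^{\,J}=\delta^{IJ}\,\Omega_\xi\,,
\end{equation}
where $\Omega_\xi$ is a fixed nonzero multiple of $\chi_1\chi_2\chi_3\chi_4$.

We define $\cT$ by the Berezin integral over all $4D$ variables,
\begin{equation}
\cT[s]=\int\diff\theta\;\hat s\cdot\tau(\hat g,\hat\sR)\,.
\end{equation}
The measure is invariant under $O(D,\mathbb C)$, so $\cT^{ab}$ is a combination of metric contractions of $m$ curvature tensors. The identities of Lemma \ref{tau} are polynomial, and they remain valid for commuting Grassmann arguments.

\emph{Property (a).} By \eqref{dict}, $\cD_{g\wedge s'}\cT[s]=\int\diff\theta\,\hat s^I\hat s'^J\,\sd_J\tau_I$. This is symmetric by (i).

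\emph{Properties (c) and (d).} Equations \eqref{dict} and \eqref{square} give
\begin{equation}
\cD_{\xi\xi\wedge\kappa}\cT_\xi=\int\diff\theta\;\Omega_\xi\,\hat\kappa\cdot\sA(\hat g,\hat\sR)\,.
\end{equation}
For $\kappa=g$ this vanishes by (iii), which proves (c).

For $\xi=u$, the factor $\Omega_u$ annihilates every $\theta^0_A$. We may therefore replace $(\hat g,\hat\sR)$ by $(\hat\gamma,\hat Y)$. Thus $\cT_u$ is affine in $X$, with a coefficient that depends only on $Y$. The symmetry of $\sd_I\sA_J$ makes $\cT_u$ admissible. The second part of (iii) shows that the coefficient vanishes for $Y=\gamma\wedge s$.

\emph{Property (b).} By (ii), $\cT[g]$ is a nonzero multiple of $\int\diff\theta\,H_m(\hat g,\hat\sR)$. A null vector $\zeta$ is a decomposable bivector. After a linear change in the label $A$, the first Bianchi identity therefore gives
\[
\zeta\cdot\hat\sR\zeta\propto R_{abcd}\,\theta^a_1\theta^b_1\theta^c_2\theta^d_2\,.
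\]
Since $D=2m$, the $m$-th power of this expression is $F_m$ times a fixed Grassmann element. By \eqref{nullrep}, $\cT[g]$ is a constant times $F_m$.

To see that the constant is nonzero, take $\sR=\sI$. By \eqref{zonal} and \eqref{dict}, we need $\int\diff\theta\,(\hat g\cdot\hat g)^D\neq0$. In an orthonormal frame, $\hat g=\sum_a\widehat{e^ae^a}$. For $p\in\mathbb C^6$, Equation \eqref{square} then shows that $\int\diff\theta\,\exp(p\cdot\hat g)$ is a nonzero multiple of $(p\cdot p)^D$. Applying the Laplacian in $p$ a total of $D$ times and setting $p=0$ gives the claim.

We rescale $\cT$ so that $\cT[g]=F_m$. Properties (a)--(d) are real linear conditions on $\cT$, so we may finally replace $\cT$ by its real part. \qed

\end{document}
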